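\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimP}{\dim_{\mathcal P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intr}{int}

\title[Mass transference for arbitrary shapes]{Mass transference principle: from arbitrary shapes to arbitrary shapes}
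\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the mass transference principle of Koivusalo and Rams by allowing the big sets, as well as the small ones, to have general shapes. For axis-parallel boxes with unrestricted sides we find the optimal dimension bound and the optimal Hausdorff gauge. For the rectangles of Wang and Wu we obtain full Hausdorff measure without ubiquity. For convex sets in arbitrary position we find the optimal bound in the plane, and show that its analogue in $\R^d$ is equivalent to the Kakeya maximal conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Given sets $A_1,A_2,\ldots\subset\R^d$, the points that belong to infinitely many of them form the set
\[
\limsup A_i=\bigcap_{n\ge1}\bigcup_{i\ge n}A_i.
\]
Sets of this kind describe approximation by rationals, visits of orbits to shrinking targets, and random coverings. Suppose that a limsup set of balls has full Lebesgue measure $\lambda$, and that the balls are then shrunk. The mass transference principle of Beresnevich and Velani \cite{BV} bounds the size of the new limsup set from below. Koivusalo and Rams \cite{KR} showed that the shrunken sets may have any shape. In terms of the Hausdorff content $\cH^s_\infty$, their result reads as follows.

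\begin{theorem}[Koivusalo and Rams]\label{thm:KR}
Let $B_i\subset[0,1]^d$ be balls with radii tending to zero and $\lambda(\limsup B_i)=1$. If $E_i\subset B_i$ are open and $\cH^s_\infty(E_i)\ge\lambda(B_i)$, then $\dimH\limsup E_i\ge s$.
\end{theorem}

The conclusion has since been strengthened to full Hausdorff measure by Zhong \cite{Z}. Large intersection properties and metric spaces were treated by Persson \cite{P}, Eriksson-Bique \cite{EB} and He \cite{H}, and other ambient measures by Daviaud \cite{D}. See \cite{AD} for a survey. In these extensions of Theorem \ref{thm:KR} the big sets are still balls.

Closest to our subject are the results in which the big sets are axis-parallel rectangles with sides $\rho_i^{u_1},\ldots,\rho_i^{u_d}$, for one fixed vector of exponents. Wang and Wu \cite{WW} shrink them to smaller rectangles. They obtain a Hausdorff measure statement under a ubiquity assumption, but only a dimension bound under the assumption of full measure. Li, Liao, Velani, Wang and Zorin \cite{LLVWZ} extend the dimension bound to unbounded rates of shrinking. He \cite[Theorem 2.11]{H} obtains a dimension bound for general open sets $E_i$, provided that their diameter does not exceed the shortest side of the rectangle. He also points out that the Hausdorff measure statement under the full measure assumption remains unproved.

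In this note the big sets $A_i$ are general, and $E_i\subset A_i$ are arbitrary open sets. We replace the content of $E_i$ by a quantity $\varphi^s(E_i\,|\,A_i)$, which measures $E_i$ relative to $A_i$ and is comparable to the content when $A_i$ is a cube. Suppose that $\limsup A_i$ has full measure and that $\varphi^s(E_i\,|\,A_i)\ge c\lambda(A_i)$. It turns out that the size of $\limsup E_i$ is governed by the maximal operator of the family $(A_i)$.

\begin{itemize}
\item If this operator is of weak type $(1,1)$, then $\limsup E_i$ has full $\cH^s$-measure. This covers the rectangles above and supplies the missing Hausdorff measure statement.
\item If the $A_i$ are axis-parallel boxes with any side lengths, then $\dimH\limsup E_i\ge s$. For $s<d$ the measure $\cH^s(\limsup E_i)$ may vanish when $d\ge2$, and the optimal gauge is $r^s\log^{d-1}(1/r)$.
\item If the $A_i$ are convex sets in arbitrary position and $d-1<s<d$, the dimension can drop to $d(s-d+1)$. In the plane it cannot drop further. In $\R^d$ the assertion that it never drops further is equivalent to the Nikodym maximal conjecture, and hence to the Kakeya maximal conjecture.
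\end{itemize}
All three rest on a covering inequality, which is necessary and sufficient for mass transference in any translation invariant family of shapes.

Section \ref{sec:phi} introduces $\varphi^s(E\,|\,A)$, and Section \ref{sec:results} contains the statements. Sections \ref{sec:points} and \ref{sec:small} prove that the covering inequality is sufficient and necessary, and construct the extremal examples. The inequality is verified in Sections \ref{sec:content} and \ref{sec:convex}. Section \ref{sec:products} treats the metric setting of Wang and Wu.

\section{Relative singular value function}\label{sec:phi}

We write $I=[0,1)^d$. A \emph{cube} $D$ is always axis-parallel. Its side is $\ell(D)$, and $3D$ is the concentric cube of side $3\ell(D)$. Dyadic cubes are half-open and have side at most $1$. A \emph{box} is an open rectangular parallelepiped in any position. The constants in $\lesssim$ and $\asymp$ may depend on $d$ and on other fixed data, but not on the sets or scales involved.

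A \emph{dimension function} is a continuous nondecreasing $f\colon(0,\infty)\to(0,\infty)$ such that $f(0+)=0$ and $f(r)/r^d$ is nonincreasing. When we give one by a formula, the formula is meant for small $r$. Put $f(D)=f(\ell(D))$. The content $\cH^f_\infty(K)$ is the infimum of $\sum f(D_j)$ over countable covers of $K$ by cubes of side at most $1$. Allowing only dyadic cubes, which may then be taken disjoint, gives the net content $\cM^f(K)$. We have
\[
\cH^f_\infty\le\cM^f\le4^d\cH^f_\infty.
\]
The Hausdorff measure $\cH^f$ dominates $\cH^f_\infty$ and has the same null sets. For $f(r)=r^s$, $0<s\le d$, we write $s$ in place of $f$.

A \emph{pair} $(A,E)$ consists of a Borel set $A$ with $\diam A\le1$ and a nonempty open set $E\subset A$. Its \emph{relative singular value function} is
\begin{equation}\label{eq:phi}
\varphi^f(E\,|\,A)=\inf\Big\{\sum_j f(D_j)\frac{\lambda(A\cap3D_j)}{\lambda(D_j)}\ \Big|\ E\subset\bigcup_jD_j,\ \ell(D_j)\le\diam A\Big\},
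\end{equation}
where the $D_j$ are cubes. We call the $j$th term the \emph{cost} of $D_j$. Thus a cube costs less when $A$ occupies only a small part of it. Directly from the definition,
\begin{equation}\label{eq:volume}
\varphi^f(E\,|\,A)\ge\frac{f(\diam A)}{(\diam A)^d}\,\lambda(E).
\end{equation}

A family of pairs is \emph{$f$-thick} if $\varphi^f(E\,|\,A)\ge c\lambda(A)$ for some $c>0$ and all its members. We may assume that $c\le f(1)$. Then, for every pair in the family and every cover of $E$ by cubes $D_j$ of side at most $1$,
\begin{equation}\label{eq:thick}
\sum_{j:\,D_j\cap E\ne\emptyset}\frac{f(D_j)}{\lambda(D_j)}\,\lambda(A\cap3D_j)\ge c\lambda(A).
\end{equation}
Indeed, if a cube $D_j$ meets $E$ and $\ell(D_j)>\diam A$, then $A\subset3D_j$, and this one term is at least $f(1)\lambda(A)$.

\begin{lemma}\label{lem:box}
If $A$ is a box with sides $a_1,\ldots,a_d$ and $D$ is a cube of side $r$ that meets $A$, then $\lambda(A\cap3D)\asymp\prod_k\min\{a_k,r\}$.
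\end{lemma}
\begin{proof}
Take $y\in A\cap D$. Consider the two boxes centred at $y$ and parallel to $A$ with all sides equal to $2r/\sqrt d$ and to $5\sqrt d\,r$, respectively. The cube $3D$ contains the first and is contained in the second. Intersect them with $A$ one coordinate at a time.
\end{proof}

For a box $A$, therefore, $\varphi^f(E\,|\,A)$ is comparable to the content of $E$ for the gauge $f(r)\prod_k\min\{1,a_k/r\}$, restricted to $r\le\diam A$. If $A$ is a cube, then $\varphi^f(E\,|\,A)\asymp\cH^f_\infty(E)$. By \cite[Proposition 2.1]{KR}, for $f(r)=r^s$ this is comparable to the singular value function of Koivusalo and Rams. The next lemma shows that the hypothesis of \cite[Theorem 2.11]{H} implies thickness.

\begin{lemma}\label{lem:smallE}
Let $(A,E)$ be a pair in which $A$ is a box with shortest side $a$ and $E$ lies in a cube of side $a$. Then $\varphi^s(E\,|\,A)\gtrsim\min\{\cH^s_\infty(E),\lambda(A)\}$.
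\end{lemma}
\begin{proof}
A cube of side $r$ meeting $E$ has cost comparable to $\omega(r)=r^s\prod_k\min\{1,a_k/r\}$. For $r\le a$ we have $\omega(r)=r^s$, so a cover by such cubes costs $\gtrsim\cH^s_\infty(E)$. Further, $\log\omega$ is a concave function of $\log r$, and
\[
\omega(a)=a^s\ge\cH^s_\infty(E),\qquad\omega(\diam A)=(\diam A)^{s-d}\lambda(A)\ge\lambda(A).
\]
Hence a single cube with $a\le r\le\diam A$ already has the required cost.
\end{proof}

\begin{example}\label{ex:WW}
Fix $u_k>0$ and $t_k\ge0$. For small $\rho$, let $E\subset A$ be axis-parallel boxes with sides $\rho^{u_k+t_k}$ and $\rho^{u_k}$, respectively. Put
\[
s=d-\sup_{\tau>0}\frac1\tau\sum_k\min\{(\tau-u_k)^+,t_k\}.
\]
If a cube $D$ of side $r=\rho^\tau$ meets $E$, Lemma \ref{lem:box} gives
\[
\frac{\lambda(E\cap D)}{\lambda(E)}\lesssim\rho^{-\sum_k\min\{(\tau-u_k)^+,t_k\}}\,\frac{\lambda(A\cap3D)}{\lambda(A)}\le r^{s-d}\,\frac{\lambda(A\cap3D)}{\lambda(A)}.
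\]
Summing over a cover shows that these pairs are $s$-thick. This $s$ is the dimensional number of Wang and Wu; see Section \ref{sec:products}.
\end{example}

\section{Statement of results}\label{sec:results}

We call a sequence of pairs $(A_i,E_i)$ \emph{full} if $\diam A_i\to0$ and $\lambda(I\cap\limsup A_i)=1$. Our first theorem removes the balls from the main theorem of \cite{KR}.

\begin{theorem}\label{thm:main}
Let $(A_i,E_i)$ be a full sequence in which the $A_i$ are axis-parallel boxes. Put
\[
s=\sup\big\{t\in(0,d]\ \big|\ \lambda\big(I\cap\limsup\{A_i\mid\varphi^t(E_i\,|\,A_i)\ge\lambda(A_i)\}\big)=1\big\},
\]
with $\sup\emptyset=0$. Then $\dimH\limsup E_i\ge s$ and $\dimP\limsup E_i=d$.
\end{theorem}

To recover Theorem \ref{thm:KR}, replace each ball by its circumscribed cube; the constant lost is absorbed by decreasing $t$ slightly.

For the finer statements, let $\cG^g$ be the class of $G_\delta$-sets $G$ such that $\cM^g(G\cap Q)=g(Q)$ for every dyadic cube $Q\subset I$. This is a large intersection class in the sense of \cite{F,H}. It is closed under countable intersections, and its members satisfy
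\begin{equation}\label{eq:fullmeasure}
\cH^g(G\cap V)=\cH^g(V)\quad\text{for every open }V\subset I.
\end{equation}
Both facts are proved in Section \ref{sec:points}.

\begin{theorem}\label{thm:boxes}
Let $(A_i,E_i)$ be a full $f$-thick sequence in which the $A_i$ are axis-parallel boxes.
\begin{enumerate}
\item[(i)] We have $\limsup E_i\in\cG^g$ for every dimension function $g$ such that
\[
g(r)\gtrsim f(r)\log^{d-1}\big(e+f(r)/r^d\big),\qquad0<r\le1.
\]
\item[(ii)] If the $k$th side of $A_i$ is $\psi_k(\rho_i)$, where $\psi_1,\ldots,\psi_d$ are nondecreasing functions and the $\rho_i$ are real numbers, then $\limsup E_i\in\cG^f$.
\end{enumerate}
The logarithm in {\rm(i)} is optimal in the following sense.
\begin{enumerate}
\item[(iii)] Let $0<s<d$, and let $g$ be a dimension function with
\[
\liminf_{r\to0}\frac{g(r)}{r^s\log^{d-1}(1/r)}=0.
\]
Then there is a full $s$-thick sequence in which the $A_i$ are axis-parallel boxes, the $E_i$ are cubes, and $\cH^g(\limsup E_i)=0$.
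\end{enumerate}
\end{theorem}

By Example \ref{ex:WW} and Lemma \ref{lem:smallE}, part (ii) upgrades the Euclidean dimension results for rectangles in \cite[Theorem 3.4]{WW} and \cite[Theorem 2.11]{H} to full Hausdorff measure. The thickness assumption cannot be weakened for any choice of boxes and open subsets.

\begin{proposition}\label{prop:sharp}
Suppose that $(A_n,E_n)$ are pairs, the $A_n$ are boxes, $\diam A_n\to0$ and $\varphi^f(E_n\,|\,A_n)/\lambda(A_n)\to0$. Then there is a full sequence $(A_i',E_i')$ of translates of these pairs with $\cH^f(\limsup E'_i)=0$.
\end{proposition}

Consider, in particular, a translation invariant family of pairs whose big sets are axis-parallel boxes, some of them arbitrarily small. The infimum of $\dimH\limsup E_i$ over its full sequences is exactly the supremum of those $s$ for which $\liminf\varphi^s(E\,|\,A)/\lambda(A)>0$ as $\diam A\to0$.

We turn to arbitrary shapes. For a family $\cA$ of sets of positive finite measure, let
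\[
M_\cA F(x)=\sup_{x\in A\in\cA}\frac1{\lambda(A)}\int_A|F|,
\]
with value $0$ if no member of $\cA$ contains $x$. The operator $M_\cA$ is of \emph{weak type $(p,p)$} if $\lambda\{M_\cA F>t\}\lesssim t^{-p}\|F\|_p^p$.

\begin{theorem}\label{thm:weak}
Let $(A_i,E_i)$ be a full $f$-thick sequence, and suppose that $M_{\{A_i\}}$ is of weak type $(p,p)$, where $1\le p<\infty$. Then $\limsup E_i\in\cG^g$ for every dimension function $g$ with $g(r)\gtrsim r^d(f(r)/r^d)^p$ on $(0,1]$. In particular, $\limsup E_i\in\cG^f$ if $p=1$.
\end{theorem}

For scale invariant families the hypothesis with $p=1$ is also necessary for transference without loss, and it forces the sets to be comparable to balls.

\begin{proposition}\label{prop:rigid}
Let $\cA$ be a family of bounded nonempty open sets that is invariant under translations and dilations. Let $f(r)/r^d\to\infty$ as $r\to0$. The following are equivalent:
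\begin{enumerate}
\item[(a)] $\cH^f(\limsup E_i)>0$ for every full $f$-thick sequence with $A_i\in\cA$;
\item[(b)] $M_\cA$ is of weak type $(1,1)$;
\item[(c)] $\lambda(A)\gtrsim(\diam A)^d$ for $A\in\cA$.
\end{enumerate}
\end{proposition}

The equivalence of (b) and (c) belongs to differentiation theory; compare Moriy\'on's appendix to \cite{G}.

Now let $d\ge2$ and allow rotations. A \emph{$\delta$-tube} is a box with sides $1,\delta,\ldots,\delta$. The maximal operator $\cN_\delta$ of the family of all $\delta$-tubes is the Nikodym maximal operator. For $1<p\le d$ consider the estimate
\begin{equation}\label{eq:Np}\tag{$\mathrm N_p$}
\|\cN_\delta F\|_p\le C_\eps\,\delta^{1-d/p-\eps}\|F\|_p\quad\text{for all }\eps>0,\ 0<\delta\le1.
\end{equation}
It holds for $d=p=2$ by C\'ordoba \cite{C}, and for $p=(d+2)/2$ by Wolff \cite{W}. The case $p=d$ is the Nikodym maximal conjecture, which Tao \cite{T} showed to be equivalent to the Kakeya maximal conjecture.

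\begin{theorem}\label{thm:convex}
Let $d\ge2$ and $d-1<s<d$.
\begin{enumerate}
\item[(i)] If \eqref{eq:Np} holds, then every full $s$-thick sequence in which the $A_i$ are convex satisfies $\dimH\limsup E_i\ge p(s-d+1)$.
\item[(ii)] There is a full $s$-thick sequence in which the $A_i$ are boxes, the $E_i$ are balls, and $\dimH\limsup E_i\le d(s-d+1)$.
\item[(iii)] The bound $\dimH\limsup E_i\ge d(s-d+1)$ holds for all $s\in(d-1,d)$ and all full $s$-thick sequences with $A_i$ convex if and only if $(\mathrm N_d)$ holds.
\end{enumerate}
In particular, the optimal bound in the plane is $2s-2$.
\end{theorem}

\begin{remark}
Letting $s\downarrow d-1$ in (ii) shows that there is no positive bound for $s\le d-1$. For $d\ge3$ we do not prove the optimal bound unconditionally, and by (iii) doing so amounts to proving the Kakeya maximal conjecture. A proof of that conjecture for $d=3$ is announced in \cite{O}. A manuscript on the stronger local smoothing conjecture, in all dimensions, is reported in \cite{K}. We have not checked these works and do not use them.
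\end{remark}

All of the above will be deduced from the following criterion, in which nothing is assumed about the shapes.

\begin{theorem}\label{thm:criterion}
Let $\cF$ be a family of pairs and $g$ a dimension function. Consider the following statements.
\begin{enumerate}
\item[(a)] There are $C,\delta_0>0$ such that any finitely many pairs $(A_j,E_j)\in\cF$ with $\diam A_j\le\delta_0$ satisfy
\begin{equation}\label{eq:cover}
\lambda\Big(\bigcup_jA_j\Big)\le C\,\cH^g_\infty\Big(\bigcup_jE_j\Big).
\end{equation}
\item[(b)] $\limsup E_i\in\cG^g$ for every full sequence in $\cF$.
\item[(c)] $\cH^g(\limsup E_i)>0$ for every full sequence in $\cF$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $\cF$ is translation invariant, the three statements are equivalent.
\end{theorem}

\begin{example}
Thickness alone gives no bound for general shapes. On the line, for small $\eta$, let $\eps=\exp(-\eta^{-2})$, $E=(0,\eps)$ and $A_j=E\cup(j\eps,(j+1)\eps)$ for $1\le j\le\eta/\eps$. These pairs and their translates are $1$-thick by \eqref{eq:volume}. For $g(r)=1/\log(1/r)$ we have $\lambda(\bigcup A_j)\ge\eta$ and $\cH^g_\infty(E)\le\eta^2$, so (a) fails. Hence there is a full sequence with $\lambda(E_i)=\lambda(A_i)/2$ and $\dimH\limsup E_i=0$.
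\end{example}

The plan is as follows. To verify \eqref{eq:cover}, we spread the weight of each cube in a cover of $\bigcup E_j$ uniformly over that cube. By thickness, the resulting function has a large average on or near every $A_j$, and a maximal inequality bounds $\lambda(\bigcup A_j)$. To construct small limsup sets, we find finite configurations that violate \eqref{eq:cover}.

\section{Construction of points in the limsup set}\label{sec:points}

The following proposition is essentially \cite[Corollary 2.6]{H}; see also \cite{EB}. We include a short proof in the spirit of Falconer's work on net contents \cite{F}.

\begin{proposition}\label{prop:LIP}
Let $U_1,U_2,\ldots$ be open sets. Suppose that for each $n$ there is $c_n>0$ such that $\cM^g(U_n\cap Q)\ge c_n\lambda(Q)$ for all dyadic $Q\subset I$. Then $G=\bigcap U_n\in\cG^g$.
\end{proposition}

\begin{proof}
Suppose that $Q_0\subset I$ is dyadic and that $G\cap Q_0$ is covered by dyadic cubes $D_j$ with $\sum g(D_j)<g(Q_0)$. None of them contains $Q_0$, so we may assume that all lie in $Q_0$. For dyadic $Q\subset Q_0$ put $\nu(Q)=\sum_{D_j\subset Q}g(D_j)$. Let $\cP$ be the family of maximal cubes among those with $\nu(Q)\ge g(Q)$, and let $W$ be their union. The cubes of $\cP$ are disjoint, and $W$ contains every $D_j$.

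Call a dyadic cube $Q\subset Q_0$ \emph{free} if it is not contained in a cube of $\cP$. The cube $Q_0$ is free. If $Q$ is free, every $P\in\cP$ that meets $Q$ lies in $Q$, and
\[
\sum_{P\in\cP,\,P\subset Q}g(P)\le\nu(Q)<g(Q).
\]
Since $g(P)/\lambda(P)\ge g(Q)/\lambda(Q)$ for these $P$, it follows that $\lambda(Q\setminus W)>0$.

We claim that for every free $Q$ and every $n$ there is a free cube whose closure lies in $U_n\cap\intr Q$. The function $F=\sum_{P\in\cP}g(P)\one_P/\lambda(P)$ is integrable and vanishes outside $W$. By Lebesgue's differentiation theorem, there are a point $x\in\intr Q\setminus W$ and a dyadic cube $Q'\ni x$ such that $\overline{Q'}\subset\intr Q$ and $\int_{Q'}F<c_n\lambda(Q')$. The cubes of $\cP$ that meet $Q'$ lie in $Q'$, and their total $g$-value is $\int_{Q'}F$. By hypothesis they cannot cover $U_n\cap Q'$. Choose $y\in(U_n\cap Q')\setminus W$. Any sufficiently small dyadic cube containing $y$ is as claimed.

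We thus obtain free cubes $Q_n$ with $\overline{Q_n}\subset U_n\cap\intr Q_{n-1}$ for all $n\ge1$. Their common point belongs to $G\cap Q_0$, and hence to some $P\in\cP$. But then $Q_n\subset P$ for large $n$, a contradiction.
\end{proof}

Every member of $\cG^g$ is an intersection of open sets that satisfy the hypothesis with $c_n=g(1)$. So $\cG^g$ is closed under countable intersections. To prove \eqref{eq:fullmeasure}, let $G\in\cG^g$ and split a dyadic cube $Q\subset I$ into dyadic cubes of side $r$. This gives
\[
\cH^g(G\cap Q)\ge4^{-d}\lambda(Q)\,g(r)/r^d.
\]
If $g(r)/r^d\to\infty$, the left side is infinite. Otherwise $\cH^g$ is a multiple of $\lambda$, and $G$ has full measure in $I$ by the density theorem.

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} in Theorem \ref{thm:criterion}]
Take a full sequence and put $U_n=\bigcup_{i\ge n}E_i$. Let $Q\subset I$ be dyadic. The sets $A_i\subset Q$ with $i\ge n$ and $\diam A_i\le\delta_0$ cover almost all of $Q$. Applying \eqref{eq:cover} to larger and larger finite subfamilies of them gives $\lambda(Q)\le C\cH^g_\infty(U_n\cap Q)$. Now (b) follows from Proposition \ref{prop:LIP}, and (b) implies (c) by \eqref{eq:fullmeasure}.
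\end{proof}

\section{Construction of small limsup sets}\label{sec:small}

We use random translations, as in Stein's continuity principle \cite{S}.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)} in Theorem \ref{thm:criterion}]
Suppose that $\cF$ is translation invariant and that (a) fails. For each $n$, choose finitely many pairs with $\diam A_j\le1/n$ and
\[
\lambda\Big(\bigcup A_j\Big)>5^d2^n\,\cH^g_\infty\Big(\bigcup E_j\Big).
\]
For each integer translate $J$ of $I$, let $Y_J$ and $K_J$ be the unions of the $A_j$ and of the $E_j$ over those $j$ for which $A_j$ meets $J$. Both lie in $\overline{3J}$. A cube of side at most $1$ meets at most $5^d$ of the sets $\overline{3J}$. Therefore $\sum_J\cH^g_\infty(K_J)\le5^d\cH^g_\infty(\bigcup E_j)$, and some $J$ satisfies $\lambda(Y_J)>2^n\cH^g_\infty(K_J)$. After a translation we have a finite family $\cF_n\subset\cF$ whose unions $Y_n$ and $K_n$ satisfy
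\[
Y_n\subset[-1,2]^d,\qquad\lambda(Y_n)>2^n\cH^g_\infty(K_n).
\]

Let $m_n=\lceil1/\lambda(Y_n)\rceil$. Choose vectors $v_{n,k}$, for $n\ge1$ and $1\le k\le m_n$, independently and uniformly in $[-2,2]^d$. A given $x\in I$ lies in $\bigcup_k(Y_n+v_{n,k})$ with probability
\[
1-\big(1-4^{-d}\lambda(Y_n)\big)^{m_n}\ge1-\exp(-4^{-d}),
\]
and these events are independent for different $n$. By the Borel--Cantelli lemma and Fubini's theorem, the vectors can be fixed so that almost every $x\in I$ lies in infinitely many of these unions. Listing the pairs of all the families $\cF_n+v_{n,k}$ gives a full sequence. For every $N$ it satisfies
\[
\cH^g_\infty(\limsup E_i)\le\sum_{n\ge N}m_n\cH^g_\infty(K_n)\le(1+3^d)\sum_{n\ge N}2^{-n}.
\]
Hence $\cH^g(\limsup E_i)=0$.
\end{proof}

In each of the next four proofs it is therefore enough to exhibit finite families of admissible pairs for which the diameters of the $A_j$ and the ratio $\cH^g_\infty(\bigcup E_j)/\lambda(\bigcup A_j)$ tend to zero, where $g$ is the relevant gauge. We then apply Theorem \ref{thm:criterion} to the family of all their translates.

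\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $(A,E)$ be one of the pairs, let $a_k$ be the sides of $A$, and put $\Delta=\diam A$. In coordinates along the edges of $A$, let $\Lambda$ consist of the vectors $(n_1a_1,\ldots,n_da_d)$ with integers $0\le n_k<\Delta/a_k$. Then $\lambda(A+\Lambda)\ge\Delta^d$.

Let $D$ be a cube of side $r\le\Delta$ that meets $E$. The projection of $D+\Lambda$ to the $k$th of these coordinates is covered by $\lesssim\Delta/\max\{a_k,r\}$ intervals of length $r$. By Lemma \ref{lem:box},
\[
\cH^f_\infty(D+\Lambda)\lesssim f(r)\prod_k\frac{\Delta}{\max\{a_k,r\}}\asymp\frac{\Delta^d}{\lambda(A)}\,f(D)\frac{\lambda(A\cap3D)}{\lambda(D)}.
\]
Summing over a cover of $E$ gives $\cH^f_\infty(E+\Lambda)/\lambda(A+\Lambda)\lesssim\varphi^f(E\,|\,A)/\lambda(A)$, and the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}{\rm(iii)}]
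We use the staircase of Bohr and Saks from the theory of strong differentiation; see \cite{G}. Put $\eta=\frac12\min\{s/d,1-s/d\}$. For small $r$ let $E=(0,r)^d$, and consider the boxes
\[
A=\prod_{k=1}^d(0,a_k),\qquad a_k=r^{s/d}2^{n_k},
\]
where the $n_k$ are integers with $\sum n_k=0$ and $2^{|n_k|}\le r^{-\eta}$. We have $r\le a_k\le r^\eta$ and $\lambda(A)=r^s=\cH^s_\infty(E)$. By Lemma \ref{lem:smallE} these pairs are $s$-thick, uniformly in $r$. There are $\gtrsim\log^{d-1}(1/r)$ of them, and the corners $\prod_k(a_k/2,a_k)$ are pairwise disjoint. So the union of the boxes has measure $\gtrsim r^s\log^{d-1}(1/r)$, while $\cH^g_\infty(E)\le g(r)$. Let $r\to0$ along a sequence that realises the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}{\rm(ii)}]
This is the usual bush of tubes. Put $\gamma=s-d+1\in(0,1)$. For small $r$, let $E$ be the open ball of diameter $r$ about the origin. Let $A$ be any box centred at the origin with sides $r^\gamma,r,\ldots,r$. Then $\lambda(A)=r^s\asymp\cH^s_\infty(E)$, so these pairs are $s$-thick by Lemma \ref{lem:smallE}. Finitely many of the boxes cover the closed ball of radius $r^\gamma/4$ about the origin, so their union has measure $\gtrsim r^{d\gamma}$. Take $g(r)=r^{d\gamma}/\log(1/r)$. We obtain a full sequence with $\cH^g(\limsup E_i)=0$, and hence $\dimH\limsup E_i\le d\gamma$.
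\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
The Hardy--Littlewood theorem gives (c)$\Rightarrow$(b). Theorem \ref{thm:weak}, proved in the next section, gives (b)$\Rightarrow$(a).

Suppose that (c) fails. Then $\cA$ contains sets of measure $1$ and arbitrarily large diameter. If such a set has diameter greater than $2R$, at least half of its measure lies outside the ball of radius $R$ about one of its points. Translating that point to the origin and arguing inductively, we find, for any $n$, sets $A_1,\ldots,A_n\in\cA$ of measure $1$ that contain the origin and satisfy $\lambda(\bigcup A_j)\ge n/2$. Choose $\eps,\Delta>0$ so that they all contain $[-3\eps,3\eps]^d$ and have diameter at most $\Delta$.

For small $a>0$ choose $r$ with $f(r)=a^d$, and let $E=(-r/2,r/2)^d$. Since $r/a\to0$ as $a\to0$, we may assume that $r\le\eps a$. Consider a cube $D$ meeting $E$, and its cost in $\varphi^f(E\,|\,aA_j)$. If $\ell(D)\le\eps a$, then $3D\subset aA_j$. So a cover by such cubes costs at least $\cH^f_\infty(E)=f(r)=a^d$. If $\eps a<\ell(D)\le\Delta a$, then $\lambda(aA_j\cap3D)\ge(\eps a)^d$. So $D$ alone costs at least $(\eps a)^df(\Delta a)/(\Delta a)^d$, which exceeds $a^d$ for small $a$. Thus
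\[
\varphi^f(E\,|\,aA_j)\ge\lambda(aA_j),\qquad\lambda\Big(\bigcup_jaA_j\Big)\ge\frac n2\,\cH^f_\infty(E).
\]
As $n$ is arbitrary and $a$ can be arbitrarily small, (a) fails.
\end{proof}

\section{Estimating the content}\label{sec:content}

Let $(A_i,E_i)$ be a full $f$-thick sequence, and let $c$ be as in \eqref{eq:thick}. Take finitely many of its pairs. Let $Y$ be the union of their big sets, and let $\cP$ be a disjoint family of dyadic cubes covering their small sets. By Theorem \ref{thm:criterion}, to prove $\limsup E_i\in\cG^g$ it suffices to show that
\begin{equation}\label{eq:goal}
\lambda(Y)\lesssim\sum_{P\in\cP}g(P).
\end{equation}
We may assume that the right side is finite. Put
\[
F=\sum_{P\in\cP}\frac{f(P)}{\lambda(P)}\one_P,\qquad F^*=\sum_{P\in\cP}\frac{f(P)}{\lambda(P)}\one_{3P}.
\]

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{eq:thick}, the average of $F^*$ over each of the chosen sets $A_i$ is at least $c$. Hence $Y\subset\{M_{\{A_i\}}F^*\ge c\}$, and $\lambda(Y)\lesssim\|F^*\|_p^p$.

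We have $\|F^*\|_p\lesssim\|F\|_p$. This is clear for $p=1$. For $p>1$ it follows by a standard duality argument. If $M$ is the maximal operator of all cubes and $h\ge0$, then $\int_{3P}h\le3^d\int_PMh$, so
\[
\int F^*h\le3^d\int F\,Mh\lesssim\|F\|_p\|h\|_{p'}.
\]
Since the cubes $P$ are disjoint,
\[
\|F\|_p^p=\sum_P\lambda(P)\big(f(P)/\lambda(P)\big)^p\lesssim\sum_Pg(P).
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}{\rm(ii)}]
If $A_i$ meets $A_j$ and $\rho_j\le\rho_i$, then $A_j$ lies in the concentric triple $3A_i$. From any finite subfamily, the greedy choice in order of decreasing $\rho_i$ therefore selects disjoint boxes whose triples cover all the others. By Vitali's argument $M_{\{A_i\}}$ is of weak type $(1,1)$, and Theorem \ref{thm:weak} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}{\rm(i)}]
Let $M_S$ be the maximal operator of all axis-parallel boxes. The strong maximal theorem of Jessen, Marcinkiewicz and Zygmund, in the form given in \cite{CF,G}, states that for $F\ge0$ and $t>0$
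\begin{equation}\label{eq:JMZ}
\lambda\{M_SF>t\}\le C_d\int\frac Ft\log^{d-1}\Big(e+\frac Ft\Big).
\end{equation}

Let $J$ and $J'$ be intersecting intervals of lengths $a$ and $r$. Then $J\cap3J'$ has length at most $3\min\{a,r\}$, and $3J\cap J'$ has length at least $\min\{a,r\}$. Consequently $\lambda(A\cap3P)\le3^d\lambda(3A\cap P)$ whenever a cube $P$ meets an axis-parallel box $A$. So \eqref{eq:thick} gives $c\lambda(A_i)\le3^d\int_{3A_i}F$ for the chosen pairs, whence $M_SF\ge9^{-d}c$ on $Y$. By \eqref{eq:JMZ} and the disjointness of $\cP$,
\[
\lambda(Y)\lesssim\sum_Pf(P)\log^{d-1}\Big(e+\frac{f(P)}{\lambda(P)}\Big)\lesssim\sum_Pg(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ belong to the set that defines $s$. The pairs with $\varphi^t(E_i\,|\,A_i)\ge\lambda(A_i)$ form a full $t$-thick sequence. Theorem \ref{thm:boxes}(i) applies with $g(r)=r^{t'}$ for every $0<t'<t$, and so $\dimH\limsup E_i\ge t$.

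Every nonempty open subset of $I$ contains $A_i$ for arbitrarily large $i$. Hence $\limsup E_i$ is a $G_\delta$-set that is dense in $I$. As noted in \cite{KR}, such a set has packing dimension $d$, by Baire's theorem.
\end{proof}

\section{Convex sets in arbitrary position}\label{sec:convex}

We first pass from tubes to convex sets by means of polar coordinates.

\begin{lemma}\label{lem:polar}
Assume \eqref{eq:Np}. Let $r=2^{-n}\le1$, $0<\alpha\le1$ and $\eps>0$, and let $W$ be a union of $N$ cubes of side $3r$. Then all convex sets $A$ with $\diam A\le1$ and $\lambda(A\cap W)\ge\alpha\lambda(A)>0$ lie in one set of measure at most $C_\eps\alpha^{-p}r^{p-\eps}N$.
\end{lemma}

\begin{proof}
Let $W^+$ be the closed $\sqrt d\,r$-neighbourhood of $W$, so that $\lambda(W^+)\lesssim Nr^d$. Take $x$ in one of the sets $A$. For a unit vector $\theta$, let $R(\theta)\le1$ be the length of the part of the ray $\{x+t\theta\mid t\ge0\}$ in $A$. Then
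\[
\lambda(A)=\frac1d\int R(\theta)^d\,d\theta,\qquad\lambda(A\cap W)\le\int R(\theta)^{d-1}\int_0^{R(\theta)}\one_W(x+t\theta)\,dt\,d\theta.
\]
So there is a direction $\theta$ with $R=R(\theta)>0$ and $\int_0^R\one_W(x+t\theta)\,dt\ge\alpha R/d$.

If $R\le r$, then $x\in W^+$. Otherwise let $L$ be the power of two with $2R\le L<4R$, so that $r<L\le2$. Let $T$ be a box centred at $x$ with sides $L,r,\ldots,r$ and long side parallel to $\theta$. Every cross-section of $T$ whose centre is in $W$ lies in $W^+$. Hence
\[
\lambda(T\cap W^+)\ge r^{d-1}\alpha R/d\ge\frac\alpha{4d}\lambda(T).
\]
For fixed $L$, rescale by $1/L$ and apply \eqref{eq:Np} with $\delta=r/L\ge r/2$. The union of all boxes with these sides that satisfy the last inequality has measure $\lesssim\alpha^{-p}r^{p-d-\eps/2}\lambda(W^+)$. There are $n+1\lesssim r^{-\eps/2}$ possible values of $L$, and the lemma follows.
\end{proof}

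\begin{proof}[Proof of Theorem \ref{thm:convex}{\rm(i)}]
Fix $0<\sigma<p(s-d+1)$. We prove \eqref{eq:goal} with $g(r)=r^\sigma$, keeping the notation of Section \ref{sec:content}. Let $N_n$ be the number of cubes $P\in\cP$ of side $2^{-n}$, and let $W_n$ be the union of their triples. For fixed $n$ the triples have bounded overlap. So \eqref{eq:thick} gives, for each chosen pair,
\[
\lambda(A_i)\lesssim\sum_{n\ge0}2^{n(d-s)}\lambda(A_i\cap W_n).
\]
Hence for some $n$ we have $\lambda(A_i\cap W_n)\ge\alpha_n\lambda(A_i)$, where $\alpha_n=c'(n+1)^{-2}2^{-n(d-s)}$ and $c'\in(0,1]$ is a constant. Lemma \ref{lem:polar}, with $\eps<p(s-d+1)-\sigma$, yields
\[
\lambda(Y)\lesssim\sum_{n\ge0}N_n(n+1)^{2p}\,2^{-n(p(s-d+1)-\eps)}\lesssim\sum_{n\ge0}N_n2^{-n\sigma}.
\]
Thus $\limsup E_i\in\cG^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}{\rm(iii)}]
One implication is part (i) with $p=d$. For the other, we assume that $(\mathrm N_d)$ fails and construct a sequence that violates the bound.

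\emph{Step 1: reduction to unions of cubes.} We claim that $(\mathrm N_d)$ follows if, for every $\eps>0$,
\begin{equation}\label{eq:restricted}
\lambda\{\cN_\delta\one_K>\alpha\}\le C_\eps\delta^{-\eps}\alpha^{-d}\lambda(K)
\end{equation}
for all $\delta=2^{-n}$, all $0<\alpha<1$ and all finite unions $K$ of dyadic cubes of side $\delta$.

It is enough to prove $(\mathrm N_d)$ for dyadic $\delta$ and $F\ge0$. Let $\widetilde F$ be equal, on each dyadic cube $Q$ of side $\delta$, to the average of $F$ over $3Q$. Then $\|\widetilde F\|_d\le\|F\|_d$. If $Q_z$ denotes the cube of this grid that contains $z$, Lemma \ref{lem:box} shows that for every $\delta$-tube $T$
\[
\int_T\widetilde F=\int F(z)\,\frac{\lambda(T\cap3Q_z)}{(3\delta)^d}\,dz\gtrsim\int_TF.
\]
So it suffices to consider $\cN_\delta$ on functions that are constant on the cubes of the grid. On these functions \eqref{eq:restricted} is a restricted weak type $(d,d)$ estimate. Marcinkiewicz interpolation \cite[Chapter V, \S3]{SW} with the trivial $L^\infty$ bound gives an $L^q$ bound $C_{q,\eps}\delta^{-\eps}$ for every $q>d$. We also have $\|\cN_\delta F\|_1\lesssim\delta^{1-d}\|F\|_1$. Interpolating these two bounds, with $q$ close to $d$, proves the claim.

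\emph{Step 2: a bad family of tubes.} Thus, for some $\eps>0$, there is a sequence of triples $(\delta,\alpha,K)$ along which
\[
\lambda\{\cN_\delta\one_K>\alpha\}\big/\big(\delta^{-\eps}\alpha^{-d}\lambda(K)\big)\to\infty.
\]
The level set lies within distance $\sqrt d$ of $K$, so its measure is $\lesssim\delta^{-d}\lambda(K)$. It follows that $\delta\to0$ and that eventually $\alpha\ge\delta$. Pass to a subsequence on which $\log\alpha/\log\delta\to\beta_0\in[0,1]$, and put $\beta=\beta_0+\eps/(3d)$ and $\eta=\eps/3$. Then eventually
\[
\lambda\{\cN_\delta\one_K>\delta^\beta\}>\delta^{-d\beta-\eta}\lambda(K).
\]
This level set is a union of open tubes. So there are finitely many $\delta$-tubes $T_j$ such that
\[
\lambda(T_j\cap K)>\delta^\beta\lambda(T_j),\qquad\lambda\Big(\bigcup T_j\Big)>\delta^{-d\beta-\eta}\lambda(K).
\]

\emph{Step 3: rescaling.} Fix $L>\max\{\beta,d\beta/\eta\}$ and put $s=d-\beta/L\in(d-1,d)$. Then $d(s-d+1)=d-d\beta/L$ and $(L+1)d\beta/L<d\beta+\eta$. We can therefore choose $\sigma$ with
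\[
0<\sigma<d(s-d+1),\qquad(L+1)(d-\sigma)<d\beta+\eta.
\]
Let $a=\delta^L$, and consider the pairs $A_j=aT_j$, $E_j=a(T_j\cap\intr K)$. By \eqref{eq:volume},
\[
\varphi^s(E_j\,|\,A_j)\gtrsim a^{s-d}\delta^\beta\lambda(A_j)=\lambda(A_j),
\]
so they are $s$-thick, uniformly in $\delta$. The set $aK$ consists of $\delta^{-d}\lambda(K)$ cubes of side $a\delta$. Hence
\[
\frac{\cH^\sigma_\infty(\bigcup E_j)}{\lambda(\bigcup A_j)}\le\frac{\delta^{-d}\lambda(K)(a\delta)^\sigma}{a^d\delta^{-d\beta-\eta}\lambda(K)}=\delta^{d\beta+\eta-(L+1)(d-\sigma)}\to0.
\]
Theorem \ref{thm:criterion} now gives a full $s$-thick sequence, with the $A_i$ boxes, such that $\dimH\limsup E_i\le\sigma<d(s-d+1)$.
\end{proof}

\section{Products of regular spaces}\label{sec:products}

We finish by proving the Hausdorff measure version of \cite[Theorem 3.4]{WW} in its metric setting. For $1\le k\le d$, let $X_k$ be a compact metric space with a probability measure $m_k$ such that $m_k(B(x,r))\asymp r^{\delta_k}$ for $0<r\le1$, where $\delta_k>0$. Balls are open. Give $X=\prod X_k$ the maximum metric and the product measure $m$, and put $\delta=\sum\delta_k$.

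Write $\Delta(R,\eta)$ for the open $\eta$-neighbourhood of a set $R$. Let $0\le\kappa_k<1$, and let $R_{i,k}\subset X_k$ be sets with the scaling property
\begin{equation}\label{eq:scaling}
m_k\big(B(x,r)\cap\Delta(R_{i,k},\eta)\big)\asymp r^{\kappa_k\delta_k}\eta^{(1-\kappa_k)\delta_k}
\end{equation}
for all $i$, all $x\in R_{i,k}$ and $0<\eta\le r\le r_0$, where $r_0>0$ is fixed. Given $u_k>0$ and $t_k\ge0$, put
\[
s=\delta-\sup_{\tau>0}\frac1\tau\sum_k(1-\kappa_k)\delta_k\min\{(\tau-u_k)^+,t_k\}.
\]
The expression under the supremum is monotone between consecutive points of the set $\{u_k,u_k+t_k\mid1\le k\le d\}$, so the supremum is attained on that set. Sorting the indices $k$ according to whether $\tau\le u_k$, $u_k<\tau<u_k+t_k$ or $\tau\ge u_k+t_k$ shows that $s$ is the dimensional number of \cite{WW}. Note that $0<s\le\delta$.

\begin{theorem}
Suppose that $\rho_i\to0$ and that $\limsup_i\prod_k\Delta(R_{i,k},\rho_i^{u_k})$ has full $m$-measure. Then
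\[
\cH^s\Big(\limsup_i\prod_k\Delta(R_{i,k},\rho_i^{u_k+t_k})\Big)=\cH^s(X).
\]
\end{theorem}

\begin{proof}
We use the metric form of Proposition \ref{prop:LIP}, which is contained in \cite[Theorem 2.4 and Corollary 2.6]{H}. It says that if $U_n\subset X$ are open and $\cH^s_\infty(U_n\cap V)\ge c\,m(V)$ for some $c>0$, all $n$ and all balls $V$, then $\cH^s(\limsup U_n)=\cH^s(X)$. Here the content is defined by covers with balls. We verify the hypothesis for
\[
U_n=\bigcup_{i\ge n}\prod_k\Delta(R_{i,k},\rho_i^{u_k+t_k}),
\]
assuming, as we may, that all $\rho_i$ are small.

The rectangles $A=\prod_kB(z_k,\rho_i^{u_k})\subset V$ with $i\ge n$ and $z_k\in R_{i,k}$ cover almost all of $V$. Finitely many of them cover half of its measure. Selecting from these in order of decreasing $\rho_i$, as in the proof of Theorem \ref{thm:boxes}(ii), gives disjoint rectangles of total measure $\gtrsim m(V)$.

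Fix a selected rectangle $A=\prod A_k$, write $\rho=\rho_i$, and define $E=\prod E_k\subset U_n\cap V$ by
\[
E_k=B(z_k,\rho^{u_k}/2)\cap\Delta(R_{i,k},\rho^{u_k+t_k}).
\]
By \eqref{eq:scaling}, $m_k(E_k)\gtrsim\rho^{\delta_k(u_k+(1-\kappa_k)t_k)}$. Let $D=\prod D_k$ be a ball of radius $r=\rho^\tau<1$ that meets $E$. The set $A_k\cap2D_k$ contains a ball of radius $\min\{r,\rho^{u_k}/2\}$, so
\[
\frac{m_k(A_k\cap2D_k)}{m_k(A_k)}\gtrsim\rho^{\delta_k(\tau-u_k)^+}.
\]
On the other hand,
\[
\frac{m_k(E_k\cap D_k)}{m_k(E_k)}\lesssim
\begin{cases}
1,&\tau\le u_k,\\
\rho^{\kappa_k\delta_k(\tau-u_k)},&u_k\le\tau\le u_k+t_k,\\
\rho^{\delta_k(\tau-u_k)-(1-\kappa_k)\delta_kt_k},&\tau\ge u_k+t_k.
\end{cases}
\]
In the middle case we used \eqref{eq:scaling} and the fact that $D_k$ lies in a ball of radius $3r$ centred on $R_{i,k}$. In the last case we used $m_k(D_k)\lesssim r^{\delta_k}$. Multiplying over $k$ and using the definition of $s$, we get
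\[
\frac{m(E\cap D)}{m(E)}\lesssim\rho^{-\sum_k(1-\kappa_k)\delta_k\min\{(\tau-u_k)^+,t_k\}}\,\frac{m(A\cap2D)}{m(A)}\le r^{s-\delta}\,\frac{m(A\cap2D)}{m(A)}.
\]

Now cover $U_n\cap V$ by balls $D^{(j)}$ of radii $r_j$. We may assume that all $r_j<1$, since otherwise $\sum r_j^s\ge m(V)$. Summing the last inequality over the balls that meet $E$ gives $m(A)\lesssim\sum_jr_j^{s-\delta}m(A\cap2D^{(j)})$. Summing over the disjoint rectangles $A$ gives
\[
m(V)\lesssim\sum_jr_j^{s-\delta}m(2D^{(j)})\lesssim\sum_jr_j^s,
\]
as required.
\end{proof}

\end{document}
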